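\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\MRe}{\operatorname{Re}}
\newcommand{\MIm}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{ut}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thr]{Remark}

\title{Stability and stabilizability of mixed retarded-neutral type systems
via the time-one operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
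Rabah, Sklyar and Barkhayev proved that a linear neutral type system, with a
possibly singular neutral matrix, is strongly stable if its spectrum lies in
the open left half-plane and the unimodular eigenvalues of that matrix are
simple. We give a short proof of this theorem. The time-one operator of the
system is a compact perturbation of the neutral matrix. Near each critical
point of its spectrum it has a compact logarithm, and after this logarithm is
removed the semigroup becomes periodic. A Fourier expansion then gives the
required Riesz basis. The proof uses no resolvent estimate, no characteristic
determinant and no eigenvectors of the adjoint operator. We also deduce the
theorem of the same authors on regular stabilizability, without an abstract
theorem on infinite pole assignment.
\end{abstract}

\section{Introduction}

We study the neutral type system
\begin{equation}\label{syst}
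\frac{\rm d}{{\rm d}t}\,[z(t)-A_{-1}z(t-1)]=Lz_t+Bu(t),\qquad t\ge0,
\end{equation}
where $z(t)\in\C^n$, $u(t)\in\C^p$, $z_t(\theta)=z(t+\theta)$, the matrices
$A_{-1}$ and $B$ are constant, and
\[
L\xi=\int_{-1}^0A_2(\theta)\xi'(\theta)\dd\theta
+\int_{-1}^0A_3(\theta)\xi(\theta)\dd\theta,
\qquad A_2,A_3\in L_2(-1,0;\C^{n\times n}).
\]
The matrix $A_{-1}$ may be singular; if it is singular and nonzero, the system
is said to be of \emph{mixed retarded-neutral} type. In the Hilbert space
$M_2=\C^n\times L_2(-1,0;\C^n)$ the system takes the form $\dot x=\A x+\B u$,
with $\B u=(Bu,0)$ and
\begin{equation}\label{model}
\begin{gathered}
\A(y,\xi)=(L\xi,\xi'),\\
\D(\A)=\{(y,\xi):\ \xi\in H^1(-1,0;\C^n),\ y=\xi(0)-A_{-1}\xi(-1)\}.
\end{gathered}
\end{equation}
This model is due to Burns, Herdman and Stech \cite{BHS}. The operator $\A$
generates a $C_0$-semigroup $T(t)=\e^{t\A}$, and the system is called
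\emph{strongly stable} if $T(t)x\to0$ as $t\to+\infty$ for every $x\in M_2$.
Put
\[
\sigma_1=\sigma(A_{-1})\cap\{\mu:|\mu|=1\}.
\]
If $\sigma_1\ne\emptyset$, exponential stability is impossible, but strong
stability may still hold. The main result of \cite{RSB} is the following
theorem, in which ``simple'' means algebraically simple.

\begin{thr}[on stability, \cite{RSB}]\label{thr_stab}
Suppose that $\sigma(\A)\subset\{\lambda:\MRe\lambda<0\}$ and that every
eigenvalue $\mu\in\sigma_1$ of $A_{-1}$ is simple. Then the
system~\eqref{syst} with $u=0$ is strongly stable.
\end{thr}

The companion result concerns \emph{regular} feedbacks
\begin{equation}\label{feedback}
u(t)=\int_{-1}^0F_2(\theta)\dot z(t+\theta)\dd\theta
+\int_{-1}^0F_3(\theta)z(t+\theta)\dd\theta,
\qquad F_2,F_3\in L_2(-1,0;\C^{p\times n}).
\end{equation}
Such a feedback replaces $A_j$ by $A_j+BF_j$, $j=2,3$, and changes neither
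$A_{-1}$ nor $\D(\A)$. The characteristic matrix of the system is
\[
\triangle(\lambda)=-\lambda I+\lambda\e^{-\lambda}A_{-1}
+\int_{-1}^0\e^{\lambda\theta}\bigl(\lambda A_2(\theta)+A_3(\theta)\bigr)\dd\theta .
\]

\begin{thr}[on stabilizability, \cite{RSB}]\label{thr_stz}
Suppose that
\begin{enumerate}
\item[\rm(1)] $|\mu|\le1$ for all $\mu\in\sigma(A_{-1})$;
\item[\rm(2)] every $\mu\in\sigma_1$ is simple;
\item[\rm(3)] $\rank(\triangle(\lambda),\,B)=n$ whenever $\MRe\lambda\ge0$;
\item[\rm(4)] $\rank(\mu I-A_{-1},\,B)=n$ for all $\mu\in\sigma_1$.
\end{enumerate}
Then some feedback~\eqref{feedback} makes the system~\eqref{syst} strongly
stable.
\end{thr}

For $\det A_{-1}\ne0$ both theorems were obtained by Rabah, Sklyar and
Rezounenko \cite{RSR05,RSR08}, who used a Riesz basis of finite-dimensional
invariant subspaces of $M_2$. For $\det A_{-1}=0$ such a basis is not available
in general. The proof in \cite{RSB} locates the roots of $\det\triangle$ near
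the imaginary axis and shows that the corresponding eigenvectors of $\A$ and
$\A^*$ form Riesz sequences. It then splits $M_2$ by estimating their scalar
products, and bounds the resolvent on the complementary subspace through a
local factorization of $\triangle(\lambda)$ at each root.

Another possible route to strong stability is to prove that the semigroup is
bounded and to apply the theorem of Arendt--Batty and Lyubich--V\~u
\cite{AB,LV}, which originates in \cite{SS}. Sharp growth estimates for neutral
equations were obtained by Vlasov and Ivanov \cite{VI}, by Vlasov and Medvedev
\cite{VM} and, for scalar equations with no nondegeneracy condition at the
largest delay, by Lesnykh \cite{Les}. This route also requires information on
the characteristic roots and the resolvent.

We work instead with the bounded operator $T(1)$, for which a singular $A_{-1}$
causes no difficulty: the point $0$ belongs to the exponentially stable part of
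its spectrum. The proof of Theorem~\ref{thr_stab} has three steps.
\begin{enumerate}
\item $T(1)-A_{-1}$ is compact. Hence $\sigma(T(1))$ is countable, and its part
in $\{|\zeta|\ge1\}$ can be separated from the rest by finitely many small
circles.
\item On the spectral subspace of each circle, $T(1)$ has a logarithm. So $T(t)$
is the product of a periodic group and the exponential of a bounded operator.
The Fourier modes of the periodic group form a Riesz basis of invariant
subspaces.
\item For a simple $\mu\in\sigma_1$ the logarithm of $T(1)/\mu$ is compact. This
forces all but finitely many modes to have dimension at most one, and stability
follows term by term.
\end{enumerate}
The particular form of $L$ is not used, and neither is any result of
\cite{RSR05,RSR08,RSB}.

The ingredients are classical. That the solution operator of a neutral equation
is a compact perturbation of that of its difference equation is a basic fact in
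the work of Hale and Henry \cite{HVL,Hen}. The factorization in the second step
is Floquet's, and the Fourier decomposition of periodic groups can be found in
\cite[Section~IV.2]{EN}. For related abstract results see \cite{Mil} on
stability in Hilbert space, \cite{LPT} on polynomially Riesz semigroups, and
\cite{Zw} on Riesz bases for groups. The last summation over a Riesz basis is
the one used in \cite{RSR05,RSB}. Our contribution is the combination of these
tools with the dimension count of the third step, which together replace the
analysis of $\triangle(\lambda)$.

Section~2 contains the compactness lemma and Section~3 the decomposition of the
state space. Theorem~\ref{thr_stab} is proved at the start of Section~4. The
rest of that section treats multiple eigenvalues and is not needed for the
proof. Theorem~\ref{thr_stz} is proved in Section~5.

\section{Preliminaries}

For $x\in\D(\A)$ one has $T(t)x=(y(t),z_t)$, where $z$ solves~\eqref{syst} with
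$u=0$ and $y(t)=z(t)-A_{-1}z(t-1)$. The embedding of $H^1$ in $L_2$ is compact,
so $\D(\A)$ with the graph norm is compactly embedded in $M_2$. In particular
$\sigma(\A)$ consists of eigenvalues. We write
\[
V=T(1),\qquad U(y,\xi)=(A_{-1}y,A_{-1}\xi),\qquad
\chi(\zeta)=\det(\zeta I-A_{-1}),
\]
and denote by $m(\mu)\ge0$ the multiplicity of $\mu\in\C$ as a root of $\chi$.

\begin{lem}\label{lm_comp}
The operators $V-U$ and $\chi(V)$ are compact. The set $\sigma(V)$ is at most
countable and can accumulate only at roots of $\chi$.
\end{lem}

\begin{proof}
Let $y(t)$ be the first component of $T(t)x$. For $x\in\D(\A)$ we have
$z(1+\theta)=A_{-1}z(\theta)+y(1+\theta)$, $-1\le\theta\le0$. Therefore
\[
(V-U)x=\bigl(y(1)-A_{-1}y(0),\ y(1+\cdot)\bigr),
\]
and by continuity this holds for all $x\in M_2$. Let $x_j\to0$ weakly. The
corresponding $\C^n$-valued functions $y_j$ are uniformly bounded on $[0,1]$ and
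tend to zero at each point, hence also in $L_2$. So $(V-U)x_j\to0$, and $V-U$ is
compact.

By the Cayley--Hamilton theorem $\chi(U)=0$, so $\chi(V)=\chi(V)-\chi(U)$ is
compact. Thus $\chi(\sigma(V))=\sigma(\chi(V))$ is at most countable and can
accumulate only at $0$. Since $\chi$ takes each value finitely many times, the
last assertion follows.
\end{proof}

\section{Spectral decomposition of the state space}

Call an open disc $\Omega_\mu$ with centre $\mu\neq0$ \emph{admissible} if its
boundary does not meet $\sigma(V)$ and its closure contains neither $0$ nor a
root of $\chi$ other than $\mu$. As $\sigma(V)$ is at most countable, each
$\mu\ne0$ is the centre of arbitrarily small admissible discs. Let $H_\mu$ be
the range of the Riesz projection of $V$ for $\Omega_\mu$. This projection
commutes with every $T(t)$, so $H_\mu$ is invariant under the semigroup, and
$\sigma(V|_{H_\mu})\subset\Omega_\mu$.

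Choose disjoint admissible discs around the roots of $\chi$ of modulus at least
one. By Lemma~\ref{lm_comp}, only finitely many points of
$\sigma(V)\cap\{|\zeta|\ge1\}$ remain outside them. Surround these points by
further admissible discs, keeping all the discs disjoint. Every disc with centre
$|\mu|>1$ is taken inside $\{|\zeta|>1\}$. If $\Sigma$ is the finite set of all
the centres, we obtain the invariant decomposition
\begin{equation}\label{decomp}
M_2=H^0\oplus\bigoplus_{\mu\in\Sigma}H_\mu .
\end{equation}
The spectrum of $V|_{H^0}$ is a compact subset of the open unit disc. Hence the
semigroup is exponentially stable on $H^0$.

It remains to describe $H_\mu$. Fix $\mu\in\Sigma$, write $\mu=\e^\nu$, and put
$\nu_k=\nu+2\pi\ii k$, $k\in\Z$. The principal branch of $\log(\zeta/\mu)$ is
holomorphic in $\Omega_\mu$, so the holomorphic functional calculus defines a
bounded operator
\[
\N=\log\bigl(\mu^{-1}V|_{H_\mu}\bigr).
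\]
It commutes with the semigroup, and $V=\mu\e^{\N}$ on $H_\mu$.

\begin{ut}[on the Riesz basis]\label{ut_basis}
For an equivalent Hilbert norm $\|\cdot\|_1$, the space $H_\mu$ is the
orthogonal sum of finite-dimensional subspaces $X_\mu^k\subset\D(\A)$, $k\in\Z$.
They are invariant under the semigroup, and $\A=\nu_kI+\N$ on $X_\mu^k$.
\end{ut}

\begin{proof}
The operators $S(t)=\e^{-t(\nu I+\N)}T(t)$ form a $C_0$-semigroup on $H_\mu$
with $S(1)=I$. For $t\in[0,1]$ both $S(t)$ and $S(t)^{-1}=S(1-t)$ are uniformly
bounded, so
\[
\|x\|_1^2=\int_0^1\|S(t)x\|^2\dd t
\]
defines an equivalent Hilbert norm. The closed subspaces
\begin{equation}\label{modes}
X_\mu^k=\{x\in H_\mu:\ S(t)x=\e^{2\pi\ii kt}x\ \text{ for all }t\ge0\}
\end{equation}
are mutually orthogonal for this norm and invariant under $T(t)$ and $\N$.

Let $x\in H_\mu$. By periodicity, the Fourier coefficient
$x_k=\int_0^1\e^{-2\pi\ii kt}S(t)x\dd t$ belongs to $X_\mu^k$. The Fourier
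series $\sum_k\e^{2\pi\ii kt}x_k=\sum_kS(t)x_k$ converges to $S(t)x$ in
$L_2(0,1;H_\mu)$. This says precisely that $x=\sum_kx_k$ in the norm
$\|\cdot\|_1$.

On $X_\mu^k$ we have $T(t)=\e^{t(\nu_kI+\N)}$. Hence $X_\mu^k\subset\D(\A)$, and
$\A=\nu_kI+\N$ there. The unit ball of $X_\mu^k$ is thus bounded in the graph
norm, and so relatively compact. Therefore $\dim X_\mu^k<\infty$.
\end{proof}

\begin{ut}[on the dimension]\label{ut_dim}
If $m(\mu)\le1$, then $\dim X_\mu^k\le m(\mu)$ for all large $|k|$.
\end{ut}

\begin{proof}
Since $m(\mu)\le1$, the function $h(\zeta)=\log(\zeta/\mu)/\chi(\zeta)$ is
holomorphic in $\Omega_\mu$. By Lemma~\ref{lm_comp}, the operator
$\N=h(V)\chi(V)$ is compact on $H_\mu$. So is $V-\mu I=\mu(\e^\N-I)$, and hence
so is $U-\mu I:H_\mu\to M_2$.

Let $E=\Ker(A_{-1}-\mu I)$, so that $\dim E=m(\mu)$. Suppose that
$\dim X_\mu^k>\dim E$ for infinitely many $k$. For these $k$ we can choose
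\[
v_k=(y_k,\xi_k)\in X_\mu^k,\qquad \|v_k\|_1=1,\qquad \xi_k(0)\perp E .
\]
The $v_k$ are orthonormal for $\|\cdot\|_1$, so they tend weakly to zero. By
compactness, $(\A-\nu_kI)v_k=\N v_k\to0$ and $(U-\mu I)v_k\to0$. The second
components of these relations are
\begin{equation}\label{two}
\xi_k'-\nu_k\xi_k\to0,\qquad (A_{-1}-\mu I)\xi_k\to0\qquad\text{in }L_2 .
\end{equation}
The modulus $|\e^{\nu_k\theta}|=|\mu|^\theta$ does not depend on $k$. So the
first relation gives
\[
\xi_k(\theta)-\e^{\nu_k\theta}\xi_k(0)
=\int_0^\theta\e^{\nu_k(\theta-s)}\bigl(\xi_k'(s)-\nu_k\xi_k(s)\bigr)\dd s\to0
\]
uniformly on $[-1,0]$, and the second then gives $(A_{-1}-\mu I)\xi_k(0)\to0$.
As $A_{-1}-\mu I$ is injective on $E^\perp$, we get $\xi_k(0)\to0$. Thus
$\xi_k\to0$ uniformly, and $y_k=\xi_k(0)-A_{-1}\xi_k(-1)\to0$. This contradicts
$\|v_k\|_1=1$.
\end{proof}

\section{Stability analysis}

\begin{proof}[Proof of Theorem~\ref{thr_stab}]
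By~\eqref{decomp} it suffices to consider $x\in H_\mu$, $\mu\in\Sigma$. Each
$X_\mu^k$ is finite-dimensional and all eigenvalues of $\A$ have negative real
part, so $T(t)\to0$ on each $X_\mu^k$.

If $|\mu|>1$, every eigenvalue of $V$ on $X_\mu^k$ lies in $\Omega_\mu$ and has
modulus greater than one. Hence all the $X_\mu^k$ are zero, and $H_\mu=\{0\}$.

If $|\mu|=1$, then $m(\mu)\le1$ by assumption. By Proposition~\ref{ut_dim},
$\dim X_\mu^k\le1$ for large $|k|$, and on such a subspace $T(t)$ is
multiplication by a number of modulus at most one. Write $x=\sum_kx_k$ with
$x_k\in X_\mu^k$. For all large $K$ and all $t\ge0$,
\begin{equation}\label{sum}
\|T(t)x\|_1^2\le\sum_{|k|\le K}\|T(t)x_k\|_1^2+\sum_{|k|>K}\|x_k\|_1^2 .
\end{equation}
Letting first $t\to+\infty$ and then $K\to\infty$, we obtain $T(t)x\to0$.
\end{proof}

\subsection{The case of multiple eigenvalues}

It is also shown in \cite{RSR05,RSB} that a Jordan block for some
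$\mu\in\sigma_1$ excludes strong stability, and that for a multiple semisimple
$\mu\in\sigma_1$ the spectrum of $\A$ does not decide the question. Both facts
have short proofs. Recall that a strongly stable semigroup is bounded, by the
Banach--Steinhaus theorem.

\begin{ut}
For every $j\in\mathbb N$ one has $\|T(j)\|\ge\|A_{-1}^j\|$. In particular, if
$A_{-1}$ has a Jordan block of size at least two for some $\mu\in\sigma_1$, the
system is not strongly stable.
\end{ut}

\begin{proof}
Let $a\in\C^n$, $\|a\|=1$. The unit vectors $x_k=(0,\e^{2\pi\ii k\theta}a)$ tend
weakly to zero, and $V^j-U^j$ is compact. Hence
$\|V^jx_k\|\to\|A_{-1}^ja\|$.
\end{proof}

For the semisimple case we take the example of \cite{RSB}:
\begin{equation}\label{example}
\dot z(t)=-\dot z(t-1)+\begin{pmatrix}-b&s\\0&-b\end{pmatrix}z(t),
\qquad b>0,\quad s\in\C .
\end{equation}
It is of the form~\eqref{syst}, because for $\xi\in H^1$
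\begin{equation}\label{traces}
\xi(0)=\int_{-1}^0\bigl((\theta+1)\xi(\theta)\bigr)'\dd\theta,\qquad
\xi(-1)=\int_{-1}^0\bigl(\theta\xi(\theta)\bigr)'\dd\theta .
\end{equation}

\begin{ut}
The spectrum of~\eqref{example} does not depend on $s$ and lies in the open left
half-plane. The system is strongly stable if and only if $s=0$.
\end{ut}

\begin{proof}
The eigenvalues are the zeros of $\delta(\lambda)=\lambda(1+\e^{-\lambda})+b$,
and $\delta(0)\neq0$. For $\MRe\lambda\ge0$, $\lambda\ne0$, both terms of
$\delta(\lambda)/\lambda=(1+\e^{-\lambda})+b/\lambda$ have nonnegative real
part. The first has zero real part only when it vanishes, and the second never
vanishes. So $\delta(\lambda)\ne0$. For $s=0$, Theorem~\ref{thr_stab} applies to
each of the two scalar equations.

Let $s\ne0$. By Rouch\'e's theorem, $\delta$ has zeros
$\lambda_k=(2k+1)\pi\ii+o(1)$, $k\to+\infty$. From
\[
\e^{-2\MRe\lambda_k}=|1+b/\lambda_k|^2
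=1+(2b\MRe\lambda_k+b^2)/|\lambda_k|^2
\]
we get $\MRe\lambda_k=O(k^{-2})$. Also $|\delta'(\lambda_k)|\sim2\pi k$. The
solutions $z(t)=\e^{\lambda_kt}\,(st/\delta'(\lambda_k),\,1)^T$ therefore have
bounded initial states, while their states at $t=k^2$ have norm at least a
positive constant times $k$. The semigroup is unbounded.
\end{proof}

\section{Stabilizability analysis}

As in \cite{RSR08,RSB}, we move an infinite and a finite part of the spectrum
separately. The infinite part is assigned by a moment problem (on the relation
between such problems and spectral assignment see \cite{SRS}). The finite part
is treated by the classical method of \cite{Tri}.

For $a\in\C^n$ put
$\varphi_\lambda(a)=((I-\e^{-\lambda}A_{-1})a,\ \e^{\lambda\theta}a)\in\D(\A)$.
By~\eqref{model},
\begin{equation}\label{eig}
(\A-\lambda I)\varphi_\lambda(a)=(\triangle(\lambda)a,\,0).
\end{equation}
For $\mu\in\sigma_1$ we keep the notation $\mu=\e^\nu$, $\nu_k=\nu+2\pi\ii k$,
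and set $\lambda_\mu^k=\nu_k-1/|k|$ for $k\ne0$.

\begin{lem}\label{lm_assign}
Under conditions {\rm(2)} and {\rm(4)} there are a feedback~\eqref{feedback} and
a number $N$ such that all $\lambda_\mu^k$ with $\mu\in\sigma_1$, $|k|\ge N$ are
eigenvalues of the closed-loop system.
\end{lem}

\begin{proof}
We may assume that $\sigma_1\ne\emptyset$. For $\mu\in\sigma_1$ the matrix
$W_\mu=\mu^{-1}A_{-1}-I$ has rank $n-1$. Hence its adjugate is nonzero, has
kernel $\MIm W_\mu$, and takes values in $\Ker W_\mu$. By (4), none of the
finitely many subspaces $\MIm W_\mu$ contains $\MIm B$, so some vector $b=Bw$
lies outside all of them. The vectors $a_\mu=(\adj W_\mu)b$ are then
eigenvectors of $A_{-1}$ for distinct eigenvalues, and so are linearly
independent.

Put $W_\mu^k=\triangle(\lambda_\mu^k)/\lambda_\mu^k$. Then
\[
W_\mu^k=W_\mu+\int_{-1}^0\e^{\nu_k\theta}A_2(\theta)\dd\theta+O(1/|k|),
\]
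and Bessel's inequality gives $\sum_k\|W_\mu^k-W_\mu\|^2<\infty$. Define
\[
d_\mu^k=\det W_\mu^k,\qquad a_\mu^k=(\adj W_\mu^k)b,\qquad
f_\mu^k(\theta)=\e^{\lambda_\mu^k\theta}a_\mu^k .
\]
The determinant and the adjugate are polynomial maps, and $\det W_\mu=0$.
Therefore
\begin{equation}\label{close}
\sum_k|d_\mu^k|^2<\infty,\qquad
\sum_k\|f_\mu^k-\e^{\nu_k\theta}a_\mu\|_{L_2}^2<\infty .
\end{equation}

The $a_\mu$ are linearly independent, and for each $\mu$ the functions
$\e^{\nu_k\theta}$ are orthonormal. So the map
$(c_\mu^k)\mapsto\sum c_\mu^k\e^{\nu_k\theta}a_\mu$ from $\ell_2$ to $L_2$ is
bounded and bounded below. By~\eqref{close} and the Cauchy--Schwarz inequality,
the same is true of $(c_\mu^k)\mapsto\sum_{\mu,\,|k|\ge N}c_\mu^kf_\mu^k$ if $N$
is large. In particular $a_\mu^k\ne0$ for $|k|\ge N$. The adjoint of this map is
onto $\ell_2$, so there is a row function $F\in L_2(-1,0;\C^{1\times n})$ with
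\[
\int_{-1}^0F(\theta)f_\mu^k(\theta)\dd\theta=-d_\mu^k,
\qquad\mu\in\sigma_1,\quad|k|\ge N .
\]
Take $F_2=wF$ and $F_3=0$. The closed-loop characteristic matrix is
$\triangle_F(\lambda)=\triangle(\lambda)
+\lambda b\int_{-1}^0\e^{\lambda\theta}F(\theta)\dd\theta$. Since
$W_\mu^ka_\mu^k=d_\mu^kb$, we have $\triangle_F(\lambda_\mu^k)a_\mu^k=0$, and
the lemma follows from~\eqref{eig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr_stz}]
A regular feedback adds to $\triangle(\lambda)$ a matrix with columns in
$\MIm B$, so it preserves (1)--(4). By Lemma~\ref{lm_assign} we may thus assume
that the $\lambda_\mu^k$, $|k|\ge N$, are eigenvalues of $\A$ itself.

Consider the decomposition~\eqref{decomp}. If $\mu\in\Sigma\setminus\sigma_1$,
then $m(\mu)=0$ by (1), and $H_\mu$ is finite-dimensional by
Proposition~\ref{ut_dim}. Let $\mu\in\sigma_1$, and let $v$ be an eigenvector of
$\A$ for $\lambda_\mu^k$. For large $|k|$ the eigenvalue $\mu\e^{-1/|k|}$ of $V$
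lies in $\Omega_\mu$, so $v\in H_\mu$ and $\N v=-v/|k|$. By~\eqref{modes},
$v\in X_\mu^k$. Increasing $N$, we conclude from Proposition~\ref{ut_dim} that
$v$ spans $X_\mu^k$ for $|k|\ge N$.

Let $H^s$ be the closed sum of $H^0$ and these $X_\mu^k$, and let
$H^u\subset\D(\A)$ be the sum of the remaining subspaces. Then
$M_2=H^s\oplus H^u$, both subspaces are invariant, and $\dim H^u<\infty$. The
estimate~\eqref{sum} shows that the semigroup is strongly stable on $H^s$. The
projection $P$ onto $H^u$ along $H^s$ is bounded and commutes with $\A$.

Let $\MRe\lambda\ge0$. The range of $\A-\lambda I$ contains vectors with any
prescribed second component $\eta$, since $\xi'-\lambda\xi=\eta$ is solvable in
$H^1$. By~\eqref{eig} and (3), the space $\MIm(\A-\lambda I)+\MIm\B$ also
contains $\C^n\times\{0\}$. So it equals $M_2$, and applying $P$ gives
\[
\MIm(\A|_{H^u}-\lambda I)+\MIm P\B=H^u,\qquad\MRe\lambda\ge0 .
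\]
This is Hautus' criterion for stabilizability in finite dimensions \cite{Hau}.
It yields a linear map $G:H^u\to\C^p$ such that all eigenvalues of
$\A|_{H^u}+P\B G$ have negative real part.

The feedback $u=GPx$ is bounded on $M_2$, so it has the form
$G_0y+\int_{-1}^0G_1(\theta)\xi(\theta)\dd\theta$ with $G_1\in L_2$. On $\D(\A)$
it is of the form~\eqref{feedback}, by~\eqref{model} and~\eqref{traces}. Suppose
that $(\A+\B GP)v=\lambda v$ with $\MRe\lambda\ge0$. Applying $P$ gives
$(\A|_{H^u}+P\B G)Pv=\lambda Pv$, so $Pv=0$. Then $v\in H^s$ and
$\A v=\lambda v$, which forces $v=0$. Thus the spectrum of the closed-loop
system lies in the open left half-plane. Its neutral matrix is still $A_{-1}$,
and Theorem~\ref{thr_stab} completes the proof.
\end{proof}

\section{Conclusion and perspectives}

The stability and stabilizability theorems of \cite{RSB} have been proved under
their original hypotheses, with no distinction between singular and nonsingular
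$A_{-1}$. In the stability proof, the simplicity of $\mu\in\sigma_1$ enters only
through Proposition~\ref{ut_dim}, where it makes the logarithm compact and the
eigenspace one-dimensional.

The method depends on the compactness of a polynomial in $T(\tau)$ for some
$\tau>0$. It is natural to try it on difference operators with several
commensurate delays. For incommensurate delays this compactness cannot be
expected, and another argument would be needed.

\end{document}
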